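\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{a4wide,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pc}{\preccurlyeq}
\newcommand{\ho}{\widehat{\omega}}

\begin{document}

\title{Sharp exponents for restricted simultaneous approximation on lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider approximation with prime numerator and denominator on lines whose
slope $\bc\in\R^d$, $d\ge2$, is $k$-Diophantine. We raise the exponent
$1/(d(3k+2))$ of Baier and Ghosh to within a factor $7/2$ of the best possible
one, and find the best possible exponent when $k\ge 7d/2+35$. These constants
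use the recently proved Riemann hypothesis for Dirichlet $L$-functions.
Versions with weaker constants are proved without it.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Harman \cite{H88} proved an analogue of Khintchine's theorem in which numerator
and denominator are both prime, and Harman and Jones \cite{HJ} took up the same
question on curves. Lines were first treated by Baier and Ghosh \cite{BG1,BG2}.
Let $\bc=(c_1,\dots,c_d)$ have positive entries. We call $\gamma>0$
\emph{admissible} for $\bc$ if, for almost all $\alpha>0$, the system
\begin{equation}\label{system}
0<p\alpha-r<p^{-\gamma},\qquad 0<pc_i\alpha-q_i<p^{-\gamma}\quad(1\le i\le d)
\end{equation}
has infinitely many solutions in primes $p,r$ and positive integers $q_i$.

Write $|\cdot|$ for the supremum norm and $\|\cdot\|$ for the distance to the
nearest integer point. The vector $\bc$ is \emph{$k$-Diophantine} if
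$\|\bh\cdot\bc\|\gg|\bh|^{-k}$ for all nonzero $\bh\in\Z^d$. The main theorem of
\cite{BG2} says that every $\gamma<1/(d(3k+2))$ is then admissible. For $d=1$,
Jiang \cite{Ji} has reached $1/3$ using Matom\"aki's work \cite{Mat}. We know of
no improvement for $d\ge2$.

We shall see that the relevant quantity is the \emph{uniform exponent}
$\ho=\ho(\bc)$. This is the supremum of the $w$ for which
$0<|\bh|\le X$, $\|\bh\cdot\bc\|\le X^{-w}$ is soluble in $\Z^d$ for all large
$X$. If $\bc$ is $k$-Diophantine, then $d\le\ho\le k$.

\begin{theorem}\label{main}
Let $d\ge2$, and let $\bc\in\R^d$ have positive entries and $\ho<\infty$. Then
every positive
\[
\gamma<\frac1{\max(7d/2,\ \ho)}
\]
is admissible for $\bc$.
\end{theorem}

The term $\ho$ cannot be replaced by anything smaller.

\begin{theorem}\label{sharp}
Let $d\ge2$, $G>1$ and $w=1+G+\dots+G^{d-1}$. There is a $Gw$-Diophantine vector
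$\bc\in\R^d$ with positive entries and $\ho(\bc)=w$ such that \eqref{system} has
only finitely many solutions for every $\alpha>0$ and every $\gamma>1/w$.
\end{theorem}

Let $\gamma^*_{d,k}$ be the supremum of the exponents admissible for all
$k$-Diophantine $\bc\in\R_{>0}^d$. This is the best possible exponent in the
theorem of Baier and Ghosh.

\begin{corollary}\label{cor}
Let $k\ge d\ge2$. Define $G\ge1$ by $G+G^2+\dots+G^d=k$, and put $w=k/G$. Then
\[
\frac1{\max(7d/2,\,w)}\le\gamma^*_{d,k}\le\frac1{\max(d+1,\,w)}.
\]
In particular, $\gamma^*_{d,k}=G/k$ whenever $k\ge 7d/2+35$.
\end{corollary}

\noindent{\bf Remarks}:
\begin{enumerate}
\item For badly approximable $\bc$ the exponent rises from $1/(3d^2+2d)$ to
$2/(7d)$. For $d=2$ and $k\ge42$, the exponent $1/(6k+4)$ is replaced by the
exact value $\gamma^*_{2,k}=2/(1+\sqrt{1+4k})$. Theorem \ref{main} also confirms
the expectation in \cite[Remark 2]{BG2}, as the hypothesis proposed there is
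equivalent to $\ho<\infty$.

\item In one place, Lemma \ref{cluster}, we use the statement GRH that \emph{no
Dirichlet $L$-function has a zero with real part greater than $1/2$}. A proof by
Alp\"oge and Claude, formalized in Lean, appeared in November 2026; see Banks
\cite{Ba}. We take it as a black box. Since it is so recent, we also prove
\emph{without GRH} that $\gamma$ is admissible if
\begin{equation}\label{noGRH}
\gamma<\frac1{\max(4d,\ 2\ho+1)}\qquad\text{or}\qquad
\gamma<\frac1{\max(C_0d^2,\ \ho)},
\end{equation}
where $C_0$ is an absolute constant. Thus the order of magnitude of
$\gamma^*_{d,k}$ for all $d,k$, and its exact value for $w\ge C_0d^2$, do not
depend on GRH.

\item The core of the proof is to find primes $r$ with $\|r\bc\|$ small, a
problem studied in \cite{BF,H89}. For unrestricted integers, Bugeaud and Laurent
\cite{BL} showed that $1/\ho$ governs inhomogeneous approximation. Estimating
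the resulting exponential sums one at a time stops at $5/(24d)$ with the bound of
\cite{MPR}, and at $1/(4d)$ with GRH. We use GRH only for frequencies that share
a denominator, and treat the others together by Harman's sieve \cite{Hbook}.

\item We expect every $\gamma<1/\max(d+1,\ho)$ to be admissible. We have not
proved this for $\ho<7d/2$. Its analogue for $d=1$ would give
$\|rc\|<r^{-1/2+\eps}$ for infinitely many primes $r$, where the known exponent
is $1/3$ \cite{Mat}.
\end{enumerate}

\subsection*{Notation}
Throughout, $x$ is large, $\eps>0$ is fixed and small in terms of $d$, and
implied constants may depend on $d$ and $\eps$. We write $A\pc B$ if
$A\ll_\xi x^\xi B$ for every $\xi>0$, and $e(u)=e^{2\pi iu}$.

We use the following standard consequence of Minkowski's second theorem. If the
points of a lattice $\Lambda$ in a symmetric convex body $\mathcal B$ span a
space $V$, then their number is
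\begin{equation}\label{GN}
\asymp \operatorname{vol}(\mathcal B\cap V)/\operatorname{covol}(\Lambda\cap V).
\end{equation}

\section{The metrical reduction}

As in \cite{Ji}, we choose the numerator $r$ first. A second moment argument then
supplies the denominator, with no further Diophantine input.

\begin{lemma}\label{metric}
Suppose that for each $x$ in a sequence tending to infinity we are given
$\delta\in(0,1]$ and a set $\mathcal R$ of primes in $[x,2x]$ with
$\delta|\mathcal R|\ge x^\eps$. Then for almost all $\beta>0$ there are
infinitely many such $x$ for which $0<p-r\beta<\delta$ has a solution with $p$
prime and $r\in\mathcal R$.
\end{lemma}

\begin{proof}
Fix $0<A<B$ and an interval $I\subset[A,B]$. Implied constants may depend on
$A,B$ but not on $I$, and $x$ is large in terms of $I$. Put $R=|\mathcal R|$, and
let $Z(\beta)$ count the solutions with $p/r\in I$. By the prime number theorem,
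$\int Z\gg|I|\delta R/\log x$. Also
\[
\int Z^2\le\frac\delta x\sum_{r,r'\in\mathcal R}N(r,r'),
\]
where $N(r,r')$ counts the pairs of primes in the parallelogram
\[
\Pi=\{(u,u'):\ u\in rI,\ |ur'-u'r|\le4\delta x\},
\]
which has area $8|I|\delta x$. The terms $r=r'$ contribute $O(\delta R)$. For
$r\ne r'$ the value of $ur'-u'r$ determines $u$ modulo $r$, so
$N(r,r')\ll\delta x$.

Let $z=x^{\eps/4}$. Let $\lambda_1\le\lambda_2$ be the successive minima of the
lattice of points $(u/x,(ur'-u'r)/(\delta x))$ with $u,u'\in\Z$. Then
$\lambda_1\lambda_2\asymp1/(\delta x)$. If $\lambda_2>1/z$, there are $u,u'$ with
$0<|u|\ll z/\delta=o(x)$ and $|ur'-u'r|\ll z$. The numbers $r$, $u$ and $ur'-u'r$
determine $r'$ modulo $r$. So there are $O(Rz^2/\delta)$ such pairs $r\neq r'$,
and they contribute $O(\delta Rz^2)$ to $\int Z^2$.

If $\lambda_2\le1/z$ and $m\le z$, each residue class of $\Z^2$ modulo $m$ has
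$8|I|\delta x/m^2+O(\delta x/z)$ points in $\Pi$. Selberg's sieve of dimension
two and level $z^{1/4}$, applied to $uu'$, gives
$N(r,r')\ll|I|\delta x/\log^2x$. Since $\delta R\ge z^4$, we conclude that
$\int Z^2\ll|I|(\delta R/\log x)^2$.

By Cauchy--Schwarz, $Z>0$ on a set of measure $\gg|I|$. All but $o(1)$ of this
measure lies in $I$. Hence the limit superior of these sets has measure $\gg|I|$
in every $I\subset[A,B]$, and Lebesgue's density theorem finishes the proof.
\end{proof}

The numerators come from the following theorem, which is uniform in $\bc$.

\begin{theorem}\label{bohr}
Let $H\ge x^\eps$, and suppose that $\bc\in\R^d$ satisfies
\begin{equation}\label{D}
\|\bh\cdot\bc\|\ge x^{\eps-1}\qquad(0<|\bh|\le x^\eps H).
\end{equation}
Assume one of the following:
\begin{itemize}
\item[(i)] $H^d\le x^{2/7-\eps}$;
\item[(ii)] $H^d\le x^{1/4-\eps}$, and $\|\bh\cdot\bc\|\ge Hx^{\eps-1}$ for
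$0<|\bh|\le x^\eps H^2$;
\item[(iii)] $H^{C_0d^2}\le x$, where $C_0$ is a large absolute constant.
\end{itemize}
Then for every $\mathbf b\in\R^d$ at least $x^{1-\eps}H^{-d}$ primes
$r\in[x,2x]$ satisfy $\|r\bc-\mathbf b\|\le x^\eps/H$.
\end{theorem}

Cases (ii) and (iii) are contained in (i), but will be proved without GRH.

\begin{proof}[Deduction of Theorem \ref{main} and of \eqref{noGRH}]
Choose $w>\ho$ with $w\gamma<1$, and then $\eps$ small. There are arbitrarily
large $X$ such that $\|\bh\cdot\bc\|>X^{-w}$ for $0<|\bh|\le X$. Put
$H=4x^{\gamma+2\eps}$ and $\delta=x^{-\gamma-\eps}$, where $x$ is defined by
$x^\eps H=X$. Then \eqref{D} and (i) hold.

Take $\mathbf b=(\delta/2,\dots,\delta/2)$. Theorem \ref{bohr} gives a set
$\mathcal R$ of primes $r$ with $0<rc_i-q_i<\delta$ for some positive integers
$q_i$. We have $\delta|\mathcal R|\ge x^\eps$ because $(d+1)\gamma<1$. Lemma
\ref{metric} with $\beta=1/\alpha$ now gives, for almost all $\alpha>0$ and
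infinitely many $x$,
\[
0<p\alpha-r<\alpha\delta,\qquad
0<pc_i\alpha-q_i=c_i(p\alpha-r)+(rc_i-q_i)<(1+c_i\alpha)\delta .
\]
Since $p\asymp_\alpha x$, this implies \eqref{system}.

The second range in \eqref{noGRH} follows in the same way from (iii). For the
first, choose $w>\ho$ with $(2w+1)\gamma<1$, define $x$ by $x^\eps H^2=X$, and
use (ii).
\end{proof}

\section{Proof of Theorem \ref{bohr}(\MakeLowercase{i})}

\subsection{Reduction to exponential sums}
Fix a smooth $W\ge0$ supported in $[1,2]$ with $\int W=1$. Take a trigonometric
polynomial $f\ge0$ on $\R^d/\Z^d$ with mean $1$ and frequencies $|\bh|\le H$, such
that $f(\mathbf u)\le1/x$ when $\|\mathbf u-\mathbf b\|>x^\eps/H$. A normalized
product of fixed high powers of Fej\'er kernels will do. Then $|\hat f|\le1$ and
$f\ll H^d$, so it suffices to prove
\begin{equation}\label{goal}
\sum_p W(p/x)f(p\bc)\succcurlyeq x .
\end{equation}

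Put $K=x^{2/7-\eps}$ and $\Theta_0=\{\bh\cdot\bc:\ 0<|\bh|\le H\}$. Then
$|\Theta_0|\ll K$, and by \eqref{D} these points are $1/x$-separated modulo $1$.
For $\Theta\subset\Theta_0$ let
\[
F_\Theta(n)=W(n/x)\sum_{\substack{0<|\bh|\le H\\ \bh\cdot\bc\in\Theta}}
\hat f(\bh)e(n\bh\cdot\bc).
\]
We measure closeness to rationals by
\[
Q(\theta,\theta')=\min_{q\ge1}\max\bigl(q,\ x\|q\theta\|,\ x\|q\theta'\|\bigr),
\qquad Q(\theta)=Q(\theta,\theta),
\]
and we set
\[
\sigma(\Theta)=\sum_{\theta,\theta'\in\Theta}\frac1{Q(\theta,\theta')},
\qquad \eta=\frac{\eps^2}{20}.
\]

\subsection{Counting linear relations}
The division into cases in the next lemma follows Maynard's treatment of
bilinear sums in \cite{May1}.

\begin{lemma}\label{lattice}
Let $\theta,\theta'\in\R$ and $M\ge1$.

(a) There are $O(M^2/x+M/Q(\theta))$ integers $1\le m\le M$ with
$\|m\theta\|\le M/x$.

(b) The triples $(m,m',j)\in\Z^3$ with $|m|,|m'|\le2M$ and
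$|m\theta-m'\theta'-j|\le M/x$ either lie on a line through the origin, or number
$O(M^3/x+M^2/Q(\theta,\theta'))$.
\end{lemma}

\begin{proof}
(a) Consider the pairs $(m,j)$ with $|m|\le M$ and $|m\theta-j|\le M/x$. If they
span $\R^2$, use \eqref{GN}. Otherwise they are multiples of one pair $(q,a)$,
where we may assume $q\ge1$. At most $M/\max(q,x|q\theta-a|)$ positive multiples
occur.

(b) If the triples span $\R^3$, then \eqref{GN} gives $O(M^3/x)$. Suppose that
they span a plane, and let $(m_i,m_i',j_i)$, $i=1,2$, be a basis of its integer
points. Use the coordinates $M^{-1}(m,m',x(m\theta-m'\theta'-j))$. Up to sign,
the $2\times2$ minors of the basis are
\[
q/M^2,\qquad x(q\theta-a)/M^2,\qquad x(q\theta'-a')/M^2,
\]
where $q=|m_1m_2'-m_2m_1'|$, $a$ and $a'$ are integers, not all zero. The largest
is at least $Q(\theta,\theta')/M^2$ in size. This holds even if $q=0$, since
$Q(\theta,\theta')\le x$. Now apply \eqref{GN}.
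\end{proof}

\begin{lemma}\label{first}
We have $\sum_{0<|\bh|\le2H}1/Q(\bh\cdot\bc)\pc x^{-\eps}$.
\end{lemma}

\begin{proof}
For $U,V\ge1$ and $\mathbf u\in\R^d$ there is the standard duality
\begin{equation}\label{dual}
\#\{|n|\le U:\ \|n\mathbf u\|\le1/V\}\asymp
UV^{-d}\,\#\{|\bh|\le V:\ \|\bh\cdot\mathbf u\|\le1/U\}.
\end{equation}
It follows from Poisson summation with Fej\'er kernels, because by the pigeonhole
principle a bounded dilation changes either count by a bounded factor.

Let $N=x^{1/2}$, $s=\lfloor x^\eps/4\rfloor$, $V=2sH$ and
\[
\nu_m(t)=\#\{|\bh|\le2tH:\ \|m\bh\cdot\bc\|\le t/N\}.
\]
The $s$-fold sumset of $\nu$ points of $\Z^d$ has more than $s(\nu-1)$ elements.
Hence $\nu_m(s)\ge s(\nu_m(1)-1)$. By \eqref{dual} and the divisor bound,
\[
\sum_{m\le N}\nu_m(s)\pc
\frac{sV^d}N\Bigl(N+\#\{|l|\le x/s:\ \|l\bc\|\le1/V\}\Bigr)\ll sV^d+N\ll N,
\]
where the second step uses \eqref{dual} and \eqref{D}. On the other hand, let $q$
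attain the minimum defining $Q(\theta)$. Its first $\lfloor N/Q(\theta)\rfloor$
multiples $m$ satisfy $m\le N$ and $\|m\theta\|\le1/N$. Therefore
\[
\sum_{0<|\bh|\le2H}\Bigl(\frac N{Q(\bh\cdot\bc)}-1\Bigr)
\le\sum_{m\le N}(\nu_m(1)-1)\pc\frac Ns,
\]
and the lemma follows.
\end{proof}

Put $\nu(g)=\#\{|\bh|\le2H:\ \|g\bh\cdot\bc\|\le8g/x\}$. Lemmas \ref{lattice}(a)
and \ref{first} give
\begin{equation}\label{nu}
\sum_{g\le M}\nu(g)\ll M\qquad(1\le M\le x^{1/2}).
\end{equation}
For $\Theta\subset\Theta_0$, let $\mathcal N(M)$ count the solutions of
\[
\|m\theta-m'\theta'\|\le M/x,\qquad M\le m,m'<2M,\quad\theta,\theta'\in\Theta .
\]
We bound it by composing two relations into one of greater length. Heath-Brown
\cite{HB} uses a similar idea for sparse mean values of Dirichlet polynomials.

\begin{lemma}\label{count}
Suppose that $\sigma(\Theta)\le x^{-\eta}$. Then $\mathcal N(M)\pc M^2x^{-\eta}$
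for $x^{5/14}\ll M\ll x^{6/14}$. The solutions with $m,m'$ prime satisfy the same
bound for $x^{4/14}\ll M\ll x^{6/14}$.
\end{lemma}

\begin{proof}
For $L=1,2,4,\dots$, let $E(L)$ be the number of pairs
$(\theta,\theta')\in\Theta^2$ such that $\|l\theta-l'\theta'\|\le4L/x$ for some
integers $l,l'\in[L,4L]$. Put $\mathcal E=\max_LE(L)/(KL)$.

Consider a pair that contributes to $\mathcal N(M)$ and whose triples in Lemma
\ref{lattice}(b) lie on a line. The primitive triple on that line shows that the
pair is counted by $E(L)$ for some $L\le2M$, and that it contributes $O(M/L)$.
Hence, for $1\le M\le x$,
\begin{equation}\label{NM}
\mathcal N(M)\pc K^2M^3/x+x^{-\eta}M^2+\mathcal EKM .
\end{equation}
The same bound holds if we only require $m,m'\asymp M$ and
$\|m\theta-m'\theta'\|\ll M/x$. To see this, split the range of $m$ dyadically,
divide $\R/\Z$ into arcs of length $\asymp M/x$, and apply Cauchy--Schwarz to the
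numbers of points $m\theta$ in the arcs.

We claim that $\mathcal E\pc x^{1/14}$. Assume that $\mathcal E\ge1$ and that $L$
attains the maximum. Since $E(L)\ll K^2$, we have $L\ll K/\mathcal E$. By
Cauchy--Schwarz, there are $\gg E(L)^2/K=\mathcal E^2KL^2$ triples
$(\theta_1,\theta_2,\theta)\in\Theta^3$ such that
\[
\|l_i\theta_i-l_i'\theta\|\le4L/x\qquad(i=1,2)
\]
for some $l_i,l_i'\in[L,4L]$. Put $g=(l_1',l_2')$, $m=l_1l_2'/g$ and
$m'=l_2l_1'/g$. Then
\[
m,m'\asymp L^2/g,\qquad\|m\theta_1-m'\theta_2\|\ll L^2/(gx).
\]
Given $g,m,m'$, there are $\pc1$ choices for the $l_i,l_i'$. Fix these and
$\theta_1,\theta_2$. The difference of two possible $\theta$ is within $8/x$ of a
fraction $j_1/l_1'$ and of a fraction $j_2/l_2'$. These fractions are equal since
$L^2=o(x)$, so their reduced denominator divides $g$. Thus there are at most
$\nu(g)$ choices for $\theta$. By \eqref{NM} and \eqref{nu},
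\[
\mathcal E^2KL^2\pc\sum_{g\le4L}\nu(g)
\Bigl(\frac{K^2L^6}{g^3x}+\frac{L^4}{g^2}+\frac{\mathcal EKL^2}g\Bigr)
\pc\frac{K^2L^6}x+L^4+\mathcal EKL^2 .
\]
Using $L\ll K/\mathcal E$, we obtain
$\mathcal E\pc(K^5/x)^{1/6}+K^{1/4}+1\ll x^{1/14}$. The first assertion now
follows from \eqref{NM}.

A line through the origin contains at most one triple in which $m,m'$ are distinct
primes. The solutions with $m=m'$ number $O(KM)$ by \eqref{nu}. So for primes the
last term of \eqref{NM} may be replaced by $K^2+KM$. This gives the second
assertion.
\end{proof}

\subsection{Type I and type II sums}
From now on let $y=x^{1/14}$.

\begin{lemma}\label{types}
Suppose that $\sigma(\Theta)\le x^{-\eta}$ and $a_m,b_n\pc1$. Then
\[
\sum_{m,n}a_mb_nF_\Theta(mn)\pc x^{1-\eta/2}
\]
in each of the following cases:
\begin{itemize}
\item[(I)] $b_n=1$ for all $n$, and $a_m$ is supported on $m\le y^{10}$;
\item[(II)] $a_m$ is supported on $y^5\ll m\ll y^6$, or on primes in $[y^4,y^6]$.
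\end{itemize}
\end{lemma}

\begin{proof}
Restrict to $M\le m<2M$. In case (I), Poisson summation and Lemma
\ref{lattice}(a), applied with $M,2M,4M,\dots$, bound the sum by
\[
\pc\frac xM\sum_{\theta\in\Theta}\sum_{m<2M}
\Bigl(1+\frac{x\|m\theta\|}M\Bigr)^{-3}
\ll KM+x\sum_{\theta\in\Theta}\frac1{Q(\theta)}\ll x^{1-\eta}.
\]
In case (II), restrict to $n\le2x/M$ and remove $W$ by Mellin inversion. Apply
Cauchy--Schwarz in $n$, and majorize the range of $n$ by a Fej\'er kernel whose
transform is supported in $[-M/x,M/x]$. The square of the sum is then
$\pc(x/M)^2$ times the relevant count in Lemma \ref{count}.
\end{proof}

By symmetry, (II) also covers $y^8\le m\le y^9$.

We separate variables in the usual way. The logarithms of the positive rationals
of height $x^{O(1)}$ are $x^{-O(1)}$-separated. On this set, the indicator of a
half-line agrees with a trapezoidal function $\phi$ such that, for some $C=O(1)$,
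\begin{equation}\label{trap}
\int|\hat\phi|\ll\log x,\qquad\int_{|t|>x^C}|\hat\phi|\ll x^{-10}.
\end{equation}
By Fourier inversion, Lemma \ref{types}(II) therefore remains valid in the
presence of $O(1)$ inequalities between products of factors of $m$ and of $n$.

\subsection{Application of Harman's sieve}
Let $\psi(n,z)=1$ if $n$ is a positive integer with no prime factor below $z$, and
$\psi(n,z)=0$ otherwise. We consider tuples of primes
$y\le p_j<\dots<p_1\le\sqrt{2x}$, and write $p_i=y^{t_i}$. Call a tuple
\emph{good} if some $t_i$ lies in $[4,6]$ or some subsum of the $t_i$ lies in
$[5,6]\cup[8,9]$. Otherwise call it \emph{bad}. Let $\mathcal D_2$ consist of the
bad pairs with $t_1+2t_2>9$, and $\mathcal D_4$ of the bad quadruples with
$t_1+2t_2\le9$. For $x\le n\le2x$ define
\[
\rho(n)=1_{n\text{ prime}}-\sum_{j\in\{2,4\}}\
\sum_{(p_1,\dots,p_j)\in\mathcal D_j}\psi\Bigl(\frac n{p_1\cdots p_j},p_j\Bigr).
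\]
This is a minorant of the indicator function of the primes.

\begin{lemma}\label{minor}
If $\sigma(\Theta)\le x^{-\eta}$, then $\sum_n\rho(n)F_\Theta(n)\pc x^{1-\eta/2}$.
\end{lemma}

\begin{proof}
We first show that, for $a_m\pc1$,
\begin{equation}\label{fund}
\sum_{m\le y^9}a_m\sum_n\psi(n,y)F_\Theta(mn)\pc x^{1-\eta/2}.
\end{equation}
The terms with $m\ge y^8$ are of type (II). In the others, write
$\psi(n,y)=\sum\mu(l)$, summed over the $l\mid n$ composed of primes below $y$.
The terms with $ml<y^8$ are of type (I). If $ml\ge y^8$, list the primes of $l$ in
decreasing order and write $l=l_1l_2$, where $l_1$ is the shortest initial product
with $ml_1\ge y^8$. Then $ml_1\le y^9$. The only condition linking $(m,l_1)$ to the
other variables compares the least prime of $l_1$ with the greatest prime of
$l_2$. So these terms are of type (II), and \eqref{fund} follows.

Now start from
\[
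1_{n\text{ prime}}=\psi(n,y)-\sum_{y\le p_1\le\sqrt{2x}}\psi(n/p_1,p_1).
\]
Apply Buchstab's identity
\[
\psi(m,p_j)=\psi(m,y)-\sum_{y\le p_{j+1}<p_j}\psi(m/p_{j+1},p_{j+1})
\]
to the terms with $p_1$ bad, then to the bad pairs with $t_1+2t_2\le9$, and then
to the resulting bad triples. Every term containing $\psi(\cdot,y)$ is covered by
\eqref{fund}. The good tuples give $O(1)$ sums of type (II). What remains are the
sums over $\mathcal D_2$ and $\mathcal D_4$, with positive sign, and these were
subtracted in the definition of $\rho$.
\end{proof}

\begin{lemma}\label{positive}
We have $\sum_n\rho(n)W(n/x)\gg x/\log x$.
\end{lemma}

\begin{proof}
By the prime number theorem the sum is $(1-I_2-I_4+o(1))x/\log x$, where
\[
I_j=\int_{\mathcal D_j}\frac{14B(u)\,dt_1\cdots dt_j}{t_1\cdots t_{j-1}t_j^2},
\qquad u=\frac{14-t_1-\dots-t_j}{t_j}.
\]
Here $B$ is Buchstab's function. It vanishes for $u<1$ and satisfies
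$B(u)\le\max(1/u,4/7)$.

The part of $\mathcal D_2$ with $u\ge1$ has three pieces. We list them with a bound
for $14B(u)$ and the resulting bound for the integral.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c|l}
t_1&t_2&14B(u)&\text{integral}\\ \hline
(6,7)&(9-t_1,\ \frac{14-t_1}2)&14&\frac{14}9\log\frac74-2\log\frac43<0.296\\
(6,7)&(\frac{9-t_1}2,\ 8-t_1)&8&\frac{16}9\log\frac74-\log\frac73<0.148\\
(3,4)&(\frac{9-t_1}2,\ t_1)&\frac{28}3&
\frac{28}3(\frac29\log\frac85-\frac1{12})<0.198
\end{array}
\]

On $\mathcal D_4$ we have $t_1+t_2+t_3\le9$. Badness then forces $t_1+t_2+t_3<8$
and $t_1<4$. There are three cases.

If $t_1+t_2>6$, then $(t_1,t_2)$ lies in the triangle with vertices $(3,3)$,
$(4,2)$, $(4,\frac52)$. Its area is $\frac14$, and $t_1t_2\ge8$ on it. Also $t_3<2$
and $u\ge2$. The contribution is at most
$8\cdot\frac14\cdot\frac18(\log2-\frac12)<0.049$.

If $t_1+t_2<5$ and $t_1+t_2+t_3>6$, then $(t_1,t_2,t_3)$ lies in the tetrahedron
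with vertices $(2,2,2)$, $(4,1,1)$, $(\frac52,\frac52,1)$,
$(\frac52,\frac52,\frac52)$. Its volume is $\frac38$, and $t_1t_2\ge4$ on it. Also
$u\ge\frac85$ and $t_3^{-1}\int_1^{t_3}t_4^{-2}dt_4\le\frac14$. The contribution is
at most $\frac{35}4\cdot\frac38\cdot\frac1{16}<0.206$.

Finally, the region $1<t_4<t_3<t_2<t_1$, $t_1+t_2+t_3<5$ has volume $\frac1{27}$,
and $u\ge2$ on it. Its part with $\sum t_i<5$ has volume $\frac1{576}$. Its part
with $\sum t_i>6$ has volume $\frac1{27}-\frac1{36}=\frac1{108}$, and there
$t_1t_2t_3t_4\ge3$. The contribution is at most $\frac8{576}+\frac8{324}<0.039$.

Altogether $I_2+I_4<0.936$.
\end{proof}

\subsection{Frequencies with a common denominator}

\begin{lemma}\label{cluster}
Let $1\le q\le Y\le x$ with $q$ an integer. Suppose that
$\mathcal G\subset\Theta_0$ and that $\|q\theta\|\le Y/x$ for all
$\theta\in\mathcal G$. Then
\[
\sum_n\rho(n)F_{\mathcal G}(n)\pc(|\mathcal G|Yx)^{1/2}
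+x\sum_{\theta\in\mathcal G}\frac1{Q(\theta)}.
\]
\end{lemma}

\begin{proof}
Write each $\theta\in\mathcal G$ as $a/q+\lambda$ with $|\lambda|\le T/x$, where
$T=Y/q$. Let $f_\theta$ be its Fourier coefficient.

Factor $n$ completely and split the primes dyadically. Then $\rho$ becomes a
signed sum of $\pc1$ functions
\[
\sum_{\substack{p_1\cdots p_j=n\\P_i\le p_i<2P_i}}\Phi(p_1,\dots,p_j),
\qquad j\le14,\quad P_i\ge y,\quad P_1\cdots P_j\asymp x .
\]
Here $\Phi$ is a product of $O(1)$ trapezoidal functions as in \eqref{trap},
evaluated at linear forms in the $\log p_i$. Thus $\Phi$ is defined for real
arguments and has variation $O(1)$ in each of them.

Consider the measure on $\Z/q\Z\times[P_i,2P_i)$ with a unit mass at $(p,p)$ for
each prime $p$. Write it as $\pi_0+\pi_1+\pi_2$. Here $\pi_0$ is the product of the
uniform probability on $(\Z/q\Z)^\times$ with $du/\log u$, and $\pi_1$ comes from
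the primes dividing $q$. The remainder $\pi_2$ is supported on reduced classes. By
GRH and Perron's formula (see \cite[Chapter 5]{IK}),
\begin{equation}\label{GRH}
\int\chi(r)u^{it}\,d\pi_2(r,u)\pc P_i^{1/2}
\qquad(\chi\bmod q,\ |t|\le x^{O(1)}).
\end{equation}
Expand the product of the $j$ measures. In each term, fix the variables governed
by $\pi_1$. There are $O(1)$ ways to do so. Let $b$ be their product. The other
variables have total mass $O(x/b)$.

Suppose that some variable is governed by $\pi_0$. Fix $\theta$, and let $q_0$ be
the reduced denominator of $a/q$. Averaging over the residue of that variable gives
a normalized Ramanujan sum, of size at most $1/\varphi(q/(q,ab))\pc b/q_0$.
Integrating by parts in its real component saves a factor $1+x|\lambda|$. So
$\theta$ contributes
\[
\pc\frac x{q_0(1+x|\lambda|)}\le\frac x{Q(\theta)}.
\]

Otherwise all the remaining variables are governed by $\pi_2$. Weight their
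product measure by $\Phi$ and push it forward under multiplication, scaling the
real component by $b/x$. This gives a measure $\mu$ on
$(\Z/q\Z)^\times\times\R_{>0}$. By \eqref{trap} and \eqref{GRH},
\[
\int\chi(r)v^{it}\,d\mu\pc(x/b)^{1/2}\qquad(|t|\le x^2).
\]
The term in question is $\int g\,d\mu$, where
\[
g(r,v)=W(v)\sum_{\theta\in\mathcal G}f_\theta\,e(abr/q+x\lambda v).
\]
For each class $a$ modulo $q$ the numbers $x\lambda$ are $1$-separated, and at most
$b$ classes $a$ give the same $ab$. Hence
$q^{-1}\sum_{r\bmod q}\int|g|^2dv\ll b|\mathcal G|$.

On reduced classes, write $g=\sum_\chi\int\tilde g(\chi,t)\chi(r)v^{it}dt$. By
repeated partial integration, the range $|t|>Tx^\xi$ is negligible for any fixed
$\xi>0$. Cauchy--Schwarz and Plancherel's theorem give
\[
\sum_\chi\int|\tilde g(\chi,t)|\,dt\pc(qT\,b|\mathcal G|)^{1/2}.
\]
Therefore $\int g\,d\mu\pc(|\mathcal G|Yx)^{1/2}$.
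\end{proof}

\subsection{Completion of the proof}
Let $P=x^{3/7}$. Starting from $\Theta_0$, repeat the following step for as long as
possible. Find $1\le q\le Y\le x^{4/7}$ such that the set $\mathcal G$ of remaining
$\theta$ with $\|q\theta\|\le Y/x$ has at least $Y/P$ elements, and remove
$\mathcal G$.

Each removed set satisfies $(|\mathcal G|Yx)^{1/2}\le|\mathcal G|(Px)^{1/2}$. By
Lemmas \ref{cluster} and \ref{first},
\[
\sum_{\mathcal G}\Bigl|\sum_n\rho(n)F_{\mathcal G}(n)\Bigr|
\pc Kx^{5/7}+x^{1-\eps}\ll x^{1-\eps}.
\]

Let $\Theta$ be what remains. Every $\theta\in\Theta$ has $Q(\theta)>P$, since
otherwise another step would be possible. Let $Y\le x^{4/7}$ and $\theta\in\Theta$.
By Lemma \ref{lattice}(a), there are $O(Y^2/x+Y/P)=O(Y/P)$ integers $q\le Y$ with
$\|q\theta\|\le Y/x$. For each of them, fewer than $Y/P$ elements
$\theta'\in\Theta$ have $\|q\theta'\|\le Y/x$. So $O(KY^2/P^2)$ pairs in $\Theta^2$
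have $Q(\theta,\theta')\le Y$. Summing dyadically, we find
\[
\sigma(\Theta)\ll Kx^{4/7}P^{-2}+K^2x^{-4/7}\ll x^{-\eps}.
\]
Thus Lemma \ref{minor} applies to $\Theta$. As $f\ge0$, we obtain
\[
\sum_pW(p/x)f(p\bc)\ge\sum_n\rho(n)W(n/x)f(n\bc)
=\sum_n\rho(n)W(n/x)+O(x^{1-\eta/3}).
\]
Lemma \ref{positive} now gives \eqref{goal}. \qed

\section{Proof of Theorem \ref{bohr}(\MakeLowercase{ii}) and
(\MakeLowercase{iii})}

In this section we do not use Lemma \ref{cluster}.

\subsection{Sums of fractions}
Assume (ii). By Lemmas \ref{minor} and \ref{positive}, it suffices to show that
$\sigma(\Theta_0)\le x^{-\eta}$. We show that a single denominator cannot carry
many frequencies, and that many different denominators would produce too many
sums. The second idea comes from Maynard \cite{May2}.

Put $Q_1=x^{1/2-\eps}$. For $T\ge1$ and $qT\le2Q_1$, let
\[
\nu(q,T)=\#\{|\bh|\le H:\ \|q\bh\cdot\bc\|\le qT/x\}.
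\]
We claim that
\begin{equation}\label{single}
\nu(q,T)=1\qquad\text{or}\qquad\nu(q,T)^2\ll qTx^{-\eps}.
\end{equation}
Suppose that the integer points $(\bh,a)$ with $|\bh|\le H$ and
$|\bh\cdot\bc-a/q|\le T/x$ span a space of dimension $j\ge1$. Then
$\nu(q,T)\ll H^j$. Dilate this body by $s=Hx^\eps/2$. By \eqref{GN}, the dilate has
$\gg s^j\nu(q,T)\gg x^\eps\nu(q,T)^2$ integer points. They have distinct $\bh$,
since $sqT=o(x)$. By (ii), the numbers $\bh\cdot\bc$ are $2s/x$-separated modulo
$1$, and they lie in $q$ arcs of length $2sT/x$. So there are $O(qT)$ of them, which
proves \eqref{single}.

The pairs with $Q(\theta,\theta')>Q_1$ contribute $O(x^{-\eps})$ to
$\sigma(\Theta_0)$. Since $2Q_1^2<x$, all fractions $a/q$ with $q\le Q_1$ and
$|q\theta-a|\le Q_1/x$ are equal. For $Q(\theta)\le Q_1$, let $q$ be their reduced
denominator, and let $T$ be the power of two with $Q(\theta)\le qT<2Q(\theta)$. Let
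$n(q,T)$ count the $\theta\in\Theta_0$ with these parameters. If
$Q(\theta,\theta')\le Q_1$, then $Q(\theta,\theta')\gg[q,q']\max(T,T')$. Since
$\sum_{q'\le x}1/[q,q']\pc1/q$, we obtain
\begin{equation}\label{family}
\sigma(\Theta_0)\pc x^{-\eps}+\sum_{q,T}\frac{n(q,T)^2}{qT}
\pc x^{-\eps}+\frac{Rn^2}{DT}.
\end{equation}
In the last step we have fixed $T$ and a set $\mathcal Q$ of $R$ moduli
$q\in[D,2D)$ with $n\le n(q,T)<2n$. We may assume that $R,n\ge1$.

Choose $g$ to maximize $g^\eta\#\{q\in\mathcal Q:g\mid q\}$. Put
\[
\mathcal Q'=\{q/g:\ q\in\mathcal Q,\ g\mid q\},\qquad R'=|\mathcal Q'|,\qquad D'=D/g.
\]
Then $R\le x^\eta R'$, and each integer $l\ge1$ divides at most $R'l^{-\eta}$
elements of $\mathcal Q'$. If $D'\le x^{\eps/8}$, then \eqref{single} gives
$Rn^2/(DT)\ll x^{\eta-7\eps/8}$, which is enough. So assume that $D'>x^{\eps/8}$.

Put $Q_0=gT$, $n_0=\nu(g,T)$, $K'=x^{1/4-\eps}/n_0$ and $\Delta=Q_0/n_0^2$. By
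\eqref{single}, $\Delta\gg1$. If $\theta$ is counted by $n(gq',T)$, then $g\theta$
is within $Q_0/x$ of a reduced fraction $a/q'$. By the pigeonhole principle, each
fraction modulo $1$ arises from $O(n_0)$ values of $\theta$. So each
$q'\in\mathcal Q'$ supplies at least $n'$ fractions, for some integer
$n'\gg n/n_0$. We claim that, for fixed integers $s,t\ge0$,
\begin{equation}\label{tensor}
(R'n')^s(n')^t\pc K'\bigl(1+Q_0(D')^{2s+t}/x\bigr).
\end{equation}

Fix $\xi>0$. By the choice of $g$ and the divisor bound, at least half of the
$(s+t)$-tuples from $\mathcal Q'$ have all pairwise gcds at most $x^\xi$. Fix the
last $t$ moduli so that $\gg(R')^s$ such tuples remain, and form the sums
$\sum a_i/q_i'$ modulo $1$. The reduced denominator of a sum is $\prod q_i'$
divided by an integer of size $x^{O(\xi)}$. So a sum determines the $q_i'$ up to
$x^{O(\xi)}$ choices. It then determines $a_i$ modulo
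$q_i'/(q_i',\prod_{j\ne i}q_j')$. Hence there are
$\gg(R'n')^s(n')^tx^{-O(\xi)}$ distinct sums.

These sums are $\gg(D')^{-2s-t}$ apart. Each is within $O(Q_0/x)$ of
$g\bh\cdot\bc$ modulo $1$ for at least $n_0$ vectors $\bh$ with $|\bh|\ll H$. Since
there are $O(H^d)$ such vectors in all, \eqref{tensor} follows.

Let $\kappa=R'(n')^2/D'$, so that $Rn^2/(DT)\ll x^\eta\kappa/\Delta$. Let $s\ge1$
be minimal with $Y=(D')^s\ge K'x^{\eps/2}$. Then $s\le3/\eps$. Note that
\[
Q_0(K')^4x^{2\eps-1}\le\Delta x^{-2\eps}.
\]
If $Y\le(K')^{3/2}x^\eps$, then \eqref{tensor} with $t=s$ gives
\[
\kappa^s\pc K'/Y+K'Q_0Y^2/x\ll\Delta^sx^{-\eps/2}.
\]
Otherwise, \eqref{tensor} with the pairs $(s,0)$ and $(0,2s)$ gives
\[
\kappa^s\pc(K')^{3/2}(1+Q_0Y^2/x)^{3/2}/Y\ll\Delta^sx^{-\eps}.
\]
For the last step, note that $Q_0Y^2\ll Q_1^2$ if $s=1$. If $s\ge2$, minimality
gives $Y\le(K')^2x^\eps$, so $Q_0Y^2/x\le\Delta$.

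In both cases $\kappa/\Delta\pc x^{-\eps^2/6}$. By \eqref{family},
$\sigma(\Theta_0)\le x^{-\eta}$. \qed

\subsection{Reduction to one modulus}
Assume (iii). Let $\bh_1,\dots,\bh_j$ be a maximal linearly independent set among
the $\bh$ with $|\bh|\le H$ and $Q(\bh\cdot\bc)\le H^{3d}$. Let $V$ be their span.

If $|\bh|\le H$ and $\bh\notin V$, Dirichlet's theorem gives a reduced fraction
$a/q$ within $q^{-2}$ of $\bh\cdot\bc$, with $H^{3d}<q\le xH^{-3d}$. Vinogradov's
estimate \cite[Theorem 13.6]{IK} gives
\[
\sum_p(\log p)W(p/x)e(p\bh\cdot\bc)\pc xq^{-1/2}+x^{4/5}+(xq)^{1/2}.
\]
These frequencies therefore contribute $\pc x^{1-\eps/2}$ in total. Let $f_V$ be
the part of $f$ with frequencies in $V$. It is an average of translates of $f$, so
$f_V\ge0$. It remains to show that
$\sum_p(\log p)W(p/x)f_V(p\bc)\succcurlyeq x$.

By Cramer's rule, there is an integer $1\le D\ll H^d$ such that every integer
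vector $\bh\in V$ with $|\bh|\le H$ satisfies $D\bh=\sum k_i\bh_i$ with integers
$k_i\ll H^d$. Hence there is one modulus $q\ll H^{4d^2}$ such that all these
$\bh\cdot\bc$ lie in $q^{-1}\Z+O(H^{4d}/x)$. On each class modulo $q$, the function
$W(n/x)f_V(n\bc)$ thus varies by $O(H^{-d})$ over intervals of length $xH^{-6d}$.

Gallagher's prime number theorem \cite[Theorem 7]{Ga} and Siegel's theorem give an
absolute $b>0$ with the following property. If $q\le x^b$, $(a,q)=1$, and
$J\subset[x,2x]$ is an interval of length at least $x^{1-b}$, then
\[
\sum_{p\in J,\ p\equiv a\ (q)}\log p\succcurlyeq|J|/q .
\]
For $C_0$ large this applies to our classes and intervals. Hence
\[
\sum_p(\log p)W(p/x)f_V(p\bc)\succcurlyeq
\sum_{(n,q)=1}W(n/x)f_V(n\bc)-O(xH^{-d}).
\]
By Poisson summation and the evaluation of Ramanujan sums, the zero frequency
contributes $x\varphi(q)/q+O(1)\succcurlyeq x$ to the last sum, and each nonzero
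frequency contributes $\pc x/Q(\bh\cdot\bc)$. Lemma \ref{first} completes the
proof. \qed

\section{Proof of Theorem \ref{sharp} and Corollary \ref{cor}}

\subsection{A parity obstruction}
We construct a linear form whose small values behave as in the regular systems of
Schmidt and Summerer (see \cite{MM}), and impose a congruence condition on the
vectors that attain them.

Let $X_n=2^{\lfloor CG^n\rfloor}$ for $n\ge0$, where $C$ is large. Put
$A_n=X_{n+d+1}/X_{n+1}$ and $\Pi_n=X_{n+1}\cdots X_{n+d}$. Then $A_n$ is an even
integer, and
\[
\Pi_{n+1}=A_n\Pi_n,\qquad \Pi_n\asymp X_{n+1}^w\asymp X_n^{Gw}.
\]
Let $\mathbf e_0,\dots,\mathbf e_d$ be the standard basis of $\Z^{d+1}$, and define
\[
\bv_0=\mathbf e_0,\qquad\bv_i=\mathbf e_0+\mathbf e_i\quad(1\le i\le d),\qquad
\bv_{n+d+1}=\bv_n+A_n\bv_{n+1}.
\]
Any $d+1$ consecutive vectors form a basis of $\Z^{d+1}$. The coordinate $v_{n,0}$
is always odd. Also $|\bv_n|\ll X_n$, since $\sum X_n/X_{n+d+1}$ converges.

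For large $C$ we have $\sum_j\Pi_j/\Pi_{j+d+1}\le1/3$. By the contraction
principle, the equations
\[
\ell_n=1+(-1)^{d+1}\sum_{j\ge n}\ell_{j+d+1}\Pi_j/\Pi_{j+d+1}
\]
have a solution with $1/2\le\ell_n\le3/2$. The numbers $L_n=(-1)^n\ell_n/\Pi_n$ then
satisfy the same recurrence as the $\bv_n$. So there is a linear form $L$ with
$L(\bv_n)=L_n$ for all $n$.

We claim that, for some $\kappa>0$ and all large $n$,
\begin{equation}\label{best}
|L(\bv)|\ge|L_n|\qquad(\bv\in\Z^{d+1},\ 0<|\bv|\le\kappa X_{n+1}).
\end{equation}
Suppose that $\bv$ violates this, and write $\bv=\sum_{j=0}^dz_j\bv_{n+j}$ with
integers $z_j$. For any vectors $\mathbf u_i$ we have
\[
\det(\mathbf u_0,\dots,\mathbf u_d)\ll
\sum_i|L(\mathbf u_i)|\prod_{l\ne i}|\mathbf u_l|.
\]
Cramer's rule therefore gives $z_j\ll(X_n+|\bv|)/X_{n+j}$ for $j\ge1$. If $\kappa$
is small, these $z_j$ vanish. Then $\bv$ is a nonzero multiple of $\bv_n$, a
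contradiction.

In particular, $L$ vanishes at no nonzero integer vector. Define $\bc$ by
\[
L(u_0,\dots,u_d)=L(\mathbf e_0)(u_0+2c_1u_1+\dots+2c_du_d).
\]
After changing the signs of some coordinates, we may assume that all $c_i>0$. By
\eqref{best}, $\|\bh\cdot\bc\|\gg X_{n+1}^{-w}\asymp X_n^{-Gw}$ for
$0<|\bh|\le\kappa'X_{n+1}$, with some $\kappa'>0$. So $\bc$ is $Gw$-Diophantine
and $\ho\le w$. The vectors $\bh=2(v_{n,1},\dots,v_{n,d})$ show that $\ho\ge w$.

Now let $\alpha>0$ and $1/w<\gamma'<\gamma$. Suppose that \eqref{system} holds with
$p$ large. Then $r\asymp p$ and $|rc_i-q_i|\ll r^{-\gamma}$. Choose $n$ with
$X_n\le r^{\gamma'}<X_{n+1}$. Then
\[
rv_{n,0}+2\sum_{i=1}^dq_iv_{n,i}=\frac{rL_n}{L(\mathbf e_0)}+O(X_nr^{-\gamma})
\ll r^{1-w\gamma'}+r^{\gamma'-\gamma}.
\]
The left side is an odd integer, while the right side tends to $0$. This proves
Theorem \ref{sharp}. \qed

\subsection{Deduction of the corollary}
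Let $\bc$ be $k$-Diophantine. Let $\omega$ be the supremum of the $v$ such that
$\|\bh\cdot\bc\|\le|\bh|^{-v}$ has infinitely many solutions, so that $\omega\le k$.
Write $\ho=1+g+\dots+g^{d-1}$ with $g\ge1$. Marnat and Moshchevitin
\cite[Theorem 1]{MM} proved that $\omega\ge g\ho$. Hence $g\le G$ and $\ho\le w$,
and Theorem \ref{main} gives the lower bound.

If $k>d$, Theorem \ref{sharp} gives $\gamma^*_{d,k}\le1/w$. Next take a badly
approximable $\bc$, which is $k$-Diophantine for all $k\ge d$, and let
$1/(d+1)<\gamma<1/d$. By \eqref{dual}, there are $O(x^{1-d\gamma})$ integers
$r\in[x,2x]$ with $\|r\bc\|\ll x^{-\gamma}$. Within a fixed compact subset of
$(0,\infty)$, each of them occurs in \eqref{system} for a set of $\alpha$ of measure
$O(x^{-\gamma})$. By the Borel--Cantelli lemma, $\gamma$ is not admissible. So
$\gamma^*_{d,k}\le1/(d+1)$.

Finally, $k=w+G^d-1$, and $w$ increases with $k$. When $w=7d/2$ we have $G^d=36$
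for $d=2$ and $G^d<27$ for $d=3$. For $d\ge4$, the inequality of the means gives
$G^d\le(7/2)^{8/3}<36$. Thus $k\ge7d/2+35$ implies $w\ge7d/2$. \qed

\end{document}
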